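\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\La}{\Lambda}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\trel}{T_{\rm r%
el}}
\newcommand{\tmix}{T_{\rm mix}}
\newcommand{\tav}{\tau_{\rm av}}

\begin{document}

\title[The dilute Ising model at the percolation threshold]{Super-Arrhenius
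asymptotics for the dilute Ising model at the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dilute Ising model is a ferromagnet living on the clusters of Bernoulli
percolation, and is the basic model of a magnet with quenched disorder. In 1985
Henley, and Rammal and Benoit, predicted that at the percolation threshold its
Glauber dynamics violates dynamic scaling: the relaxation time should grow
faster than every power of the correlation length. The available rigorous
results concern long times at a fixed temperature and do not address this
question. We settle it on $\Z^2$, adapting the test function method that
Mar\^ech\'e, Martinelli and Toninelli developed for kinetically constrained
models. We prove that the energy barrier of critical percolation in a box of
side $n$ is $\Theta(\log n)$, and that the magnetisation relaxes in time
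$e^{\Theta(\beta^2)}$ as the inverse temperature $\beta$ diverges. We also
determine the order of the logarithm of the relaxation and mixing times in boxes
of every size, uniformly as the threshold is approached from below. Thus a
nearest neighbour ferromagnet slows down like the East model, with a hierarchy
of branches of the critical cluster taking the place of the kinetic constraint.
\end{abstract}

\maketitle

\section{Introduction}

The dilute Ising model on $\Z^2$ is defined in two steps. Each edge is first
declared open with probability $p$, independently of the others. Spins
$\sigma_x=\pm1$ then interact ferromagnetically along the open edges, at inverse
temperature $\beta$. Under the Glauber dynamics every spin is resampled at rate
one from its conditional equilibrium law. For $p\le 1/2$ all open clusters are
finite, so there is no phase transition at positive temperature. The correlation
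length $\xi$ nevertheless diverges as $(p,\beta)$ approaches $(1/2,\infty)$. At
the percolation threshold $p=1/2$ one has $\xi=e^{\Theta(\beta)}$.

The question is how fast the time scales diverge in this limit. We consider (i)
the \emph{half-life} $\tau_{1/2}$ and the \emph{mean relaxation time} $\tav$ of
the autocorrelation $\Phi(t)$ of the magnetisation, and (ii) the
\emph{relaxation time} $\trel(n)$ and the \emph{mixing time} $\tmix(n)$ in a box
of radius $n$. The dynamic scaling hypothesis would give $\tau_{1/2}\approx\xi^z$
for a fixed exponent $z$, which at $p=1/2$ is an Arrhenius law
$e^{\Theta(\beta)}$. Neutron scattering on a diluted planar magnet produced an
unusually large value of $z$ \cite{AGU}. Henley \cite{Henley} and Rammal and
Benoit \cite{RB} then argued that no such exponent exists (see also
\cite{HS,Rammal}). They predicted that reversing a critical cluster of diameter
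$n$ requires of order $\log n$ simultaneously unsatisfied edges, and hence that
\begin{equation}\label{eq:henley}
\log\tau_{1/2}=\Theta(\beta\log\xi).
\end{equation}
The prediction rests on hierarchical lattices, approximate renormalisation and
numerical work. To our knowledge neither the logarithmic barrier nor either
inequality in \eqref{eq:henley} has been proved.

The closest rigorous results are those of Cesi, Maes and Martinelli \cite{CMM}
and of Alexander, Cesi, Chayes, Maes and Martinelli \cite{ACCMM} on the Griffiths
regime. There $\beta$ is fixed and $t\to\infty$. Averaged correlations in the
plane then decay like $e^{-\Theta((\log t)^2)}$, because of rare regions in which
all edges are open. This does not say when the decay begins. Nor do such regions
account for \eqref{eq:henley}: the largest one in a box of side $\xi$ has side
$O(\sqrt{\log\xi})$, and its barrier is of the same order.

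Divergences like \eqref{eq:henley} are well understood for kinetically
constrained models. In the East model with vacancy density $q$, creating a
vacancy at distance $n$ takes about $\log_2n$ simultaneous vacancies \cite{CDG},
and the relaxation time is $e^{\Theta((\log q)^2)}$ \cite{AD}. Mar\^ech\'e,
Martinelli and Toninelli \cite{MMT} turned this mechanism into a method for
models in which the relevant objects have no rigid shape. One attaches
coarse-grained variables to a configuration, shows that they obey a kinetic
constraint, and inserts the resulting bottleneck in a variational bound.
Recently Bartholdi, Hartarsky and Mitrofanov \cite{BHM} obtained a lower bound
$e^{\Omega(\beta^2)}$ for a system without constraints, the triangular plaquette
model, which has three-body interactions.

Our first main result (Theorem \ref{thm:barrier}) is that the barrier $W(\La_n)$
of critical percolation in a box of radius $n$ satisfies
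\[
W(\La_n)=\Theta(\log n)
\]
with high probability, and has a Gaussian upper tail beyond that order. Our
second main result (Theorem \ref{thm:Phi} and Corollary \ref{cor:henley}) proves
\eqref{eq:henley}. In particular,
\[
\tau_{1/2}=e^{\Theta(\beta^2)}\quad\text{and}\quad \tav=e^{\Theta(\beta^2)}
\qquad\text{at }p=1/2 .
\]
It also shows that the Griffiths decay has set in by time $\xi^{O(\beta)}$, and
that it has the form $e^{-\Theta((\log t)^2/\beta^2)}$. Finally, in a typical
environment (Theorem \ref{thm:box}),
\[
\log\trel(n)=\Theta\Big(\beta\log\min(n,\xi)+\beta\sqrt{\log n}\Big),
\]
and the same holds for $\tmix(n)$. These results identify the exponents up to
constant factors. We do not prove that $\beta^{-2}\log\tau_{1/2}$ converges, and
we treat only bond dilution in the plane.

The lower bounds follow the method of \cite{MMT}. A critical cluster has no
exact hierarchical structure, so we work with flexible subgraphs called
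\emph{traps}, each built from three traps of lower order. To each of the three
we attach a sign, recording whether it is still in the basin of its plus state.
Below the barrier, a sign can change only while the other two agree, and this
constraint confines the dynamics. The main task is then to find traps of order
$\log n$ in percolation. For the upper bounds we sweep the box along small cuts
at all scales. A union bound over scales gives too weak a tail to control $\tav$
or large boxes. We improve it by showing that a high barrier forces two disjoint
barriers which are almost as high.

\section{Model and notation}

\subsection{Notation}
Distances and diameters refer to the sup norm, and $\La_n=[-n,n]^2\cap\Z^2$. We
write $\bP_p$ and $\bE_p$ for bond percolation on $\Z^2$, $\eta$ for the graph
of open edges, and $\eta[B]$ for the subgraph it induces on a set $B$ of sites.
The notation $x\lra y$ means that an open path joins $x$ to $y$.

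Throughout, $p\in[1/4,1/2]$ and
\[
\delta:=\tfrac12-p+e^{-2\beta}.
\]
Statements about the Ising model assume that $\delta$ is below a small absolute
constant, so that $\beta$ is large. The positive constants $c,C$ may change from
line to line. They, and the constants implicit in $O(\cdot)$, $\Omega(\cdot)$
and $\Theta(\cdot)$, do not depend on $p$, $\beta$, $n$ or $t$.

\subsection{Model}
Let $G$ be a subgraph of $\Z^2$ with finite components, and let $\sigma$ assign
a spin to each of its vertices. A \emph{wall} is an edge of $G$ whose endpoints
carry opposite spins. Under the Ising measure $\mu$ the components are
independent, and on each of them a configuration has weight
$e^{-2\beta\,\#\{\text{walls}\}}$. We use $G=\eta$ and $G=\eta[\La_n]$. For a
finite set $B$ of vertices, $\mu_B^+$ denotes the conditional law of the spins
in $B$ when all the other spins of $G$ are $+1$.

The Glauber dynamics has generator and Dirichlet form
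\[
\mathcal Lf=\sum_x\big(\mu_x(f)-f\big),\qquad
\cD(f)=\sum_x\mu\big(\var_x(f)\big),
\]
where $\mu_x$ and $\var_x$ are conditional on the spins off $x$. Its semigroup
$P_t$ is self-adjoint in $L^2(\mu)$, whose scalar product and norm are
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The dynamics is monotone: copies
run with the same clocks and the same uniform variables stay ordered.

Fix a sufficiently small $\varepsilon_0>0$. For $p<1/2$, Kesten's characteristic
length $L(p)$ is the least $m\ge1$ such that $[0,m]^2$ has an open left-right
crossing with probability at most $\varepsilon_0$. Set $L(1/2)=\infty$ and
\[
p_-=p\tanh\beta,\qquad p_+=p(1-e^{-2\beta}),\qquad \xi=L(p_-).
\]
Note that $\xi\le L(p)$ and that $1/2-p_\pm\in[\delta/4,\delta]$. By (I2) and
\eqref{eq:xi} below, $\xi$ has the order of the correlation length of the
averaged two-point function.

\section{A variational lower bound for time correlations}

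We first define the time scales.

\begin{definition}[Autocorrelation of the magnetisation]
For $G=\eta$ let
\[
\Gamma(x,t)=\langle\sigma_x,P_t\sigma_0\rangle,\qquad
\Phi(t)=\sum_{x\in\Z^2}\bE_p\Gamma(x,t),\qquad \chi=\Phi(0),
\]
and set
\[
\tau_{1/2}=\inf\{t\ge0:\Phi(t)\le\chi/2\},\qquad
\tav=\chi^{-1}\int_0^\infty\Phi(t)\,dt .
\]
\end{definition}

Monotonicity and the FKG inequality give $0\le\Gamma(x,t)\le1$. Moreover
$\Gamma(x,t)=0$ unless $0\lra x$.

\begin{definition}[Relaxation and mixing times]
For $G=\eta[\La_n]$, let $\trel(n)$ be the supremum of $\var_\mu(f)/\cD(f)$ over
non-constant $f$. Let $\tmix(n)$ be the first time at which, from every initial
state, the law of the process is within $1/4$ of $\mu$ in total variation.
\end{definition}

Recall that $\tmix(n)\ge\trel(n)\log2$. The next lemma is the analogue for
correlations of the hitting time bound in \cite[Section 3]{MMT}.

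\begin{lemma}\label{lem:var}
Let $f$ and $\phi$ depend on finitely many spins, with $\|\phi\|=1$. Then
\[
\langle f,P_tf\rangle^{1/2}\ge\langle f,\phi\rangle-\|f\|\sqrt{t\,\cD(\phi)}
\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Write
$\langle f,\phi\rangle=\langle P_{t/2}f,\phi\rangle+\langle f,(I-P_{t/2})\phi\rangle$.
The first term is at most $\|P_{t/2}f\|=\langle f,P_tf\rangle^{1/2}$. The
spectral theorem and the inequality $(1-e^{-u})^2\le u$ give
$\|(I-P_{t/2})\phi\|^2\le t\cD(\phi)$, which bounds the second.
\end{proof}

\begin{corollary}[Proxy functions]\label{cor:proxy}
Let $\cA$ and $\cB$ be events depending on the spins of a finite set $V$.
Suppose that every spin flip leading out of $\cA$ ends in $\cB$. Then the
function $\phi$ equal to $1$ on $\cA$ and to $-1$ elsewhere satisfies
$\cD(\phi)\le4|V|\mu(\cB)$. Hence, for $f$ as above,
\[
\langle f,P_tf\rangle^{1/2}\ge\langle f,\phi\rangle-2\|f\|\sqrt{t|V|\mu(\cB)} .
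\]
\end{corollary}

\begin{proof}
We have $\var_x(\phi)=4\mu_x(\cA)\mu_x(\cA^c)\le4\mu_x(\cB)$ for $x\in V$, and
$\var_x(\phi)=0$ otherwise. Sum over $x$ and apply Lemma \ref{lem:var}.
\end{proof}

\section{The energy barrier of critical percolation}

\begin{definition}[Barrier]
Order the vertices of a finite graph $G$ and flip them from $+1$ to $-1$ in that
order, recording the largest number of walls seen. The minimum of this number
over all orders is the \emph{barrier} $W(G)$.\footnote{In graph theory this is
the cutwidth. Our lower bound also holds when spins may be flipped repeatedly;
see Proposition \ref{prop:bottleneck}.} We write $W(B)$ for $W(\eta[B])$.
\end{definition}

The barrier does not increase on passing to a subgraph, and deleting an edge
lowers it by at most one. The barrier of a graph is the largest barrier of its
components.

\begin{theorem}\label{thm:barrier}
There exist $c,C,n_0$ such that the following holds for $n\ge n_0$.
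\begin{enumerate}[(a)]
\item If $n\le L(p)$, in particular if $p=1/2$, then
$\bP_p\big(W(\La_n)\ge c\log n\big)\ge1-n^{-c}$.
\item For every $w\ge0$,
$\bP_p\big(W(\La_n)\ge C\log n+w\big)\le e^{-cw^2}$.
\end{enumerate}
\end{theorem}

\subsection{Preliminary tools: planar percolation}
We use the FKG and BK inequalities \cite{Grimmett} and the following standard
facts \cite{Kesten86,Kesten87,Nolin,BK}. Let $\pi(n)$ be the
$\bP_{1/2}$-probability that the origin is joined to a site at distance $n$.

\begin{enumerate}[(P1)]
\item For each $\rho\ge1$ there is $c_\rho>0$ such that, for $1\le m\le L(p)$, a
rectangle with sides $m$ and $\rho m$ has an open crossing in the long direction
with probability at least $c_\rho$. For such $m$, an open circuit in
$\La_{2m}\setminus\La_m$ surrounds $\La_m$ with probability at least $c$.
\item There is $c_0>0$ such that, for every square of $h\times h$ sites, with
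probability at least $c_0$ no open path joins the square to a site at distance
$h$ from it.
\item For $p<1/2$ we have $\bP_p(0\lra\La_n^c)\le Ce^{-cn/L(p)}$ and
\[
c(1/2-p)^{-c}\le L(p)\le C(1/2-p)^{-C}.
\]
Moreover $L(p')\le CL(p)$ whenever $1/2-p'\ge(1/2-p)/4$.
\item We have $\pi(n)\ge cn^{-1/2}$ and, for $p<1/2$,
\[
\sum_{x\in\La_n}\bP_{1/2}(0\lra x)=O\big(n^2\pi(n)^2\big),\qquad
\sum_{x\in\Z^2}\bP_p(0\lra x)=\Theta\big(L(p)^2\pi(L(p))^2\big).
\]
\end{enumerate}
In particular,
\begin{equation}\label{eq:xi}
L(p_+)=\Theta(\xi),\qquad\log\xi=\Theta\big(\log(1/\delta)\big).
\end{equation}

A \emph{dyadic square of scale} $j\ge0$ is a translate $Q$ of
$\{1,\dots,2^j\}^2$ by a vector of $2^j\Z^2$. Let $\hat Q$ be the concentric
square with three times as many sites on each side. Let $N(Q)$ be the maximal
number of edge-disjoint open paths from $Q$ to $\hat Q^c$. By Menger's theorem
we can fix a set $S(Q)$, with $Q\subseteq S(Q)\subseteq\hat Q$, which exactly
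$N(Q)$ open edges leave. The slicing argument in the next proof is of the kind
used by Aizenman \cite{Aizenman} to count spanning clusters.

\begin{lemma}[Size of the cuts]\label{lem:cuts}
For every dyadic square $Q$ and every $y\ge0$,
$\bP_p(N(Q)\ge y)\le Ce^{-cy^2}$.
\end{lemma}

\begin{proof}
Let $m=2^j$ be the side of $Q$. A path from $Q$ to $\hat Q^c$ crosses, in the
short direction, one of four rectangles congruent to $D=[0,m]\times[1,3m]$. It
therefore suffices to bound the probability that $D$ has $y$ edge-disjoint open
left-right crossings, for a large integer $y\le3m$.

Let $s=\lfloor\varepsilon y\rfloor$, where $\varepsilon\le1/3$ is a small
constant, and let $h=\lfloor m/s\rfloor\ge m/(2s)$. Each of the $s$ strips
$[(i-1)h,ih]\times[1,3m]$ must have $y$ edge-disjoint crossings. These $s$
events are independent, since a minimal crossing of a strip uses no edge of its
two vertical sides.

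Divide the left side of a strip into at most $6s$ intervals of at most $h$
sites. Specify how many crossings start in each interval, and apply (P2) and the
BK inequality. This shows that the strip has $y$ edge-disjoint crossings with
probability at most
\[
\binom{y+6s}{6s}(1-c_0)^y\le e^{-c_0y/2},
\]
provided that $\varepsilon$ is small enough. The product over the strips is at
most $e^{-c_0ys/2}$.
\end{proof}

\subsection{Recursive construction of the bottleneck and proof of Theorem
\ref{thm:barrier}}

The three-branch rule in the next definition goes back to the work of Parsons
\cite{Parsons} on searching trees.

\begin{definition}[Traps]
A \emph{$1$-trap} is a finite connected graph with at least one edge. A
\emph{$(k+1)$-trap} is a finite connected graph containing three vertex-disjoint
$k$-traps, any two of which are joined by a path that avoids the third.
\end{definition}

A finite connected graph containing a $k$-trap is itself a $k$-trap. In
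particular a $(k+1)$-trap is a $k$-trap. Let $\cG_{n,k}$ be the increasing event
that $\eta[\La_n]$ contains a $k$-trap which includes a circuit surrounding the
origin.

\begin{definition}[The basin]
For a finite graph $G$, let $\cA_k(G)$ be the set of spin configurations on $G$
that can be reached from the all-plus configuration by single spin flips, in
such a way that every configuration visited has at most $k-1$ walls.
\end{definition}

Theorem \ref{thm:barrier} rests on four propositions.

\begin{proposition}\label{prop:bottleneck}
If $G$ is a $k$-trap, then the all-minus configuration is not in $\cA_k(G)$.
\end{proposition}

\begin{proposition}\label{prop:density}
There exist $c,n_0$ such that $\bP_p(\cG_{n,k})\ge1-n^{-c}$ whenever
$n_0\le n\le L(p)$ and $k=\lceil c\log n\rceil$.
\end{proposition}

\begin{proposition}\label{prop:sweep}
Let $\psi_n(u)=\bP_p(W(\La_n)\ge u)$. There is $C_0$ such that
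$\psi_n(C_0\log n)\le1/(2n)$ for all large $n$.
\end{proposition}

\begin{proposition}\label{prop:square}
For all large $n$, all $u\ge13$ and all $y\ge0$,
\[
\psi_n(u+49y)\le\psi_n(u)^2+n^3e^{-cy^2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
A $k$-trap has barrier at least $k$ by Proposition \ref{prop:bottleneck}, so (a)
follows from Proposition \ref{prop:density}.

For (b), put $u_0=C_0\log n$ and $u_{i+1}=u_i+49y_i$, where
$y_i=C_1\sqrt{2^i\log n}$. Choose $C_1$ so that
$n^3e^{-cy_i^2}\le\frac14n^{-2^{i+1}}$ for all $i\ge0$. Propositions
\ref{prop:sweep} and \ref{prop:square} give, by induction,
$\psi_n(u_i)\le\frac12n^{-2^i}$. If $u_i\le u_0+w<u_{i+1}$, then
$w^2\le C2^i\log n$, and hence $\psi_n(u_0+w)\le e^{-w^2/C}$.
\end{proof}

\begin{remark}
Take $p=1/2$ and $y=y_0$ in Proposition \ref{prop:square}. For each
$\varepsilon>0$ and large $n$, boundedly many iterations bring $\psi_n$ from
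$1-\varepsilon$ down to $\varepsilon$. So $W(\La_n)$ fluctuates by
$O(\sqrt{\log n})$, and its ratio to its median tends to $1$ in probability.
\end{remark}

\subsection{Constrained motion of the signs and proof of Proposition
\ref{prop:bottleneck}}

We use induction on $k$. For $k=1$ any first flip creates a wall, so $\cA_1(G)$
contains only the all-plus configuration.

Let $G$ be a $(k+1)$-trap, and let $G_1,G_2,G_3$ be the $k$-traps in its
definition. For a configuration $\sigma$ on $G$, set
\[
s_i(\sigma)=
\begin{cases}
+&\text{if the restriction of $\sigma$ to $G_i$ is in $\cA_k(G_i)$},\\
-&\text{otherwise}.
\end{cases}
\]
By the induction hypothesis, if $\sigma$ is constant on $G_i$, then
$s_i(\sigma)$ is the sign of that constant.

Consider a sequence of flips which starts from the all-plus configuration and
never has more than $k$ walls in $G$. A flip changes at most one of the three
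signs. We claim that \emph{it can change one of them only if the other two are
equal}.

Suppose that it changes $s_1$. Among the configurations before and after the
flip, let $\sigma$ be the one with $s_1(\sigma)=-$. Its restriction to $G_1$ is
one flip away from $\cA_k(G_1)$ but does not belong to that set, so it has at
least $k$ walls. Therefore $\sigma$ has no wall outside $G_1$. It is then
constant on the union of $G_2$, $G_3$ and a path joining them which avoids
$G_1$. Hence $s_2=s_3$, as claimed.

The signs start from $(+,+,+)$. When exactly one of them is $-$, the claim
allows only that one to change. So two of them are never $-$ at the same time,
and the all-minus configuration is never reached.\qed

\subsection{Density of traps and proof of Proposition \ref{prop:density}}

Let $\cT_k(m)$ be the event that an open $k$-trap contained in $\La_m$ is joined
by an open path to an open circuit in $\La_{2m}\setminus\La_m$ surrounding
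$\La_m$. This event is increasing. Stopping the path when it first meets the
circuit, we see that it depends only on the edges of $\La_{2m}$. Put
$\theta_k(m)=\bP_p(\cT_k(m))$. The first lemma raises the order of the trap at a
cost in probability, and the second recovers the loss.

\begin{lemma}[Raising the order]\label{lem:triple}
There is $c_1>0$ such that $\theta_{k+1}(7m)\ge c_1\theta_k(m)^3$ whenever
$7m\le L(p)$.
\end{lemma}

\begin{proof}
For $a\in\{-5m,0,5m\}$, require the translate of $\cT_k(m)$ by $(a,0)$ and an
open top-bottom crossing of $[a-m,a+m]\times[0,4m]$. Require also an open
left-right crossing of $[-14m,14m]\times[3m,4m]$, and an open circuit in
$\La_{14m}\setminus\La_{7m}$ surrounding $\La_{7m}$. By (P1) and FKG, all this
has probability at least $c_1\theta_k(m)^3$.

Let $\gamma$ be a piece of the horizontal crossing which crosses
$[-6m,6m]\times[3m,4m]$. Each vertical crossing meets both $\gamma$ and the
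circuit of the corresponding translate of $\cT_k(m)$. Thus each of the three
$k$-traps is joined to $\gamma$ inside its own strip $[a-2m,a+2m]\times\Z$. The
strips are disjoint and $\gamma$ passes above the three traps. So any two traps
are joined by a path avoiding the third, and we obtain a $(k+1)$-trap in
$\La_{7m}$. The full horizontal crossing joins it to the large circuit.
\end{proof}

\begin{lemma}[Restoring the probability]\label{lem:boost}
There is $c_2>0$ such that, for all integers $K,k,m\ge1$ with $5Km\le L(p)$,
\[
\theta_k(5Km)\ge c_2\big(1-(1-\theta_k(m))^K\big).
\]
\end{lemma}

\begin{proof}
Put $\ell=5Km$ and $D=[-2\ell,2\ell]\times[-\ell,\ell]$. By (P1), with
probability at least $c$ the lower half of $D$ has an open left-right crossing.
Condition on the lowest such crossing, $\gamma$. The edges of $D$ above $\gamma$
are still independent with parameter $p$. Let $\tilde\eta$ coincide with $\eta$
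on these edges and be an independent sample on all the others. Given $\gamma$,
the law of $\tilde\eta$ is $\bP_p$.

For $0\le i<K$, let $h_i\le0$ be the greatest height of a site of $\gamma$ in the
strip $[5mi-m,5mi+m]\times\Z$, and let $z_i=(5mi,\,h_i+m+1)$. The box
$z_i+\La_m$ lies in $\La_\ell$, is strictly above $\gamma$, and is adjacent to a
site of $\gamma$. The boxes $z_i+\La_{2m}$ are disjoint, and they avoid the
left, right and top sides of $D$. With conditional probability
$1-(1-\theta_k(m))^K$, the translate of $\cT_k(m)$ by some $z_i$ occurs in
$\tilde\eta$. Fix such an $i$.

The trap given by this event lies above $\gamma$, so it is open in $\eta$. The
circuit given by the event meets $\gamma$, because $\gamma$ has a site adjacent
to $z_i+\La_m$ and a site outside $z_i+\La_{2m}$. Hence there is an
$\tilde\eta$-open path in $z_i+\La_{2m}$ from the trap to $\gamma$. Up to its
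first visit to $\gamma$, this path uses only edges of $D$ above $\gamma$, so
that part is open in $\eta$.

Consequently, with probability at least $c(1-(1-\theta_k(m))^K)$, an open
$k$-trap in $\La_\ell$ is joined to a site at distance $2\ell$ from the origin.
This event is increasing. Intersect it with the event that an open circuit in
$\La_{2\ell}\setminus\La_\ell$ surrounds $\La_\ell$, and use (P1) and FKG.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Opening the $40$ edges of $\La_2$ shows that $\theta_1(1)\ge4^{-40}$. Let
$\theta=\min(4^{-40},c_2/2)$, fix $K$ with $(1-c_1\theta^3)^K\le1/2$, and put
$m_j=(35K)^{j-1}$. The two lemmas give, by induction, $\theta_j(m_j)\ge\theta$
as long as $m_j\le L(p)$.

Let $k$ be the largest integer with $5m_{2k}\le n$, so that $k=\Theta(\log n)$.
For $k<j\le2k$, consider the event that the translate of $\cT_j(m_j)$ by
$(3m_j,0)$ occurs and that an open circuit in
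$\La_{4m_j}\setminus\La_{2m_j}$ surrounds the origin. It has probability at
least $c\theta$. The latter circuit crosses the horizontal axis inside
$(3m_j,0)+\La_{m_j}$, so it meets the circuit of the translated event. Therefore
$\cG_{n,k}$ occurs.

The $j$-th event depends only on the annulus $\La_{5m_j}\setminus\La_{m_j-1}$,
and these annuli are disjoint. Thus
$\bP_p(\cG_{n,k}^c)\le(1-c\theta)^k\le n^{-c}$.
\end{proof}

\subsection{Sweeping along the cuts and proof of Propositions \ref{prop:sweep}
and \ref{prop:square}}

\begin{proof}[Proof of Proposition \ref{prop:sweep}]
Let $J=\lceil\log_2n\rceil$, and fix an enumeration of the dyadic squares of
each scale. For $v\in\La_n$, let $Q_j(v)$ be the first square $Q$ of scale $j$
with $v\in S(Q)$. Order $\La_n$ lexicographically by the address
$(Q_J(v),Q_{J-1}(v),\dots,Q_4(v))$, breaking ties arbitrarily. Just before $v$
is flipped, the walls are the open edges $uu'$ with $u<v\le u'$. We count them.

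If $u$ and $u'$ have the same address, then $v$ shares it, and
$u,u'\in\hat Q_4(v)$. There are $O(1)$ such edges.

Otherwise let $j$ be the largest scale at which the two addresses differ, and
let $Q=Q_j(u)$. Then $Q$ precedes $Q_j(u')$, so the edge $uu'$ leaves $S(Q)$. If
$j<J$, then $Q_{j+1}(u)=Q_{j+1}(v)$, so $u$ is within distance $6\cdot2^j$ of
$v$. This is also true if $j=J$. Hence $\hat Q$ and its neighbouring sites lie
within distance $9\cdot2^j$ of $v$. For each $j$ there are $O(1)$ such squares.

Let $A_j$ be the set of sites whose distance from $v$ lies in
$[2^{j-2},9\cdot2^j]$. Let $Y_j(v)$ be the maximal number of edge-disjoint open
paths in $A_j$ of diameter at least $2^{j-2}$. A path from $Q$ to $\hat Q^c$,
stopped when it first leaves $\hat Q$, has an endpoint at distance at least
$2^{j-1}$ from $v$. Starting from that endpoint we find a subpath in $A_j$ of
diameter $2^{j-2}$. So $N(Q)\le Y_j(v)$, and
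\begin{equation}\label{eq:sweep}
W(\La_n)\le C+C\max_{v\in\La_n}\sum_{j=4}^JY_j(v).
\end{equation}

Cover $A_j$ by $O(1)$ squares of side $2^{j-4}$. By (P2) and FKG,
$\bP_p(Y_j(v)=0)\ge c$, and BK then gives $\bP_p(Y_j(v)\ge i)\le(1-c)^i$. Fix
$\lambda>0$ such that $\bE_pe^{6\lambda Y_j(v)}\le2$ for all $j$. The annuli
whose indices agree modulo $6$ are disjoint, so H\"older's inequality yields
\[
\bE_p\exp\Big(\lambda\sum_{j=4}^JY_j(v)\Big)\le2^{J/6}\le n .
\]
Markov's inequality and a union bound over $v$ in \eqref{eq:sweep} finish the
proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:square}]
There are $O(n^2)$ dyadic squares of side at most $n$ which meet $\La_n$. By
Lemma \ref{lem:cuts}, outside an event of probability $n^3e^{-cy^2}$ all of them
have $N(Q)\le y$. Assume this, and assume that $W(\La_n)\ge u+49y$.

Among the connected subgraphs of $\eta[\La_n]$ with barrier at least $u$, choose
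one, $H$, of least diameter $r$. A subgraph of diameter at most $2$ has at most
$12$ edges, so $r\ge3$. Choose $j\ge0$ with $2^j\le r/3<2^{j+1}$. At most $49$
dyadic squares $Q$ of scale $j$ meet $H$. For each of them, delete from
$\eta[\La_n]$ the open edges leaving $S(Q)$.

At most $49y$ edges are deleted, so some component $H'$ of the remaining graph
has barrier at least $u$. By the choice of $H$, the diameter of $H'$ is at least
$r$. On the other hand, a component which contains a vertex of $H$ is confined
to some $\hat Q$, and so has diameter less than $r$. Hence $H$ and $H'$ are
disjoint. The increasing event $\{W(\La_n)\ge u\}$ thus occurs twice disjointly,
and the BK inequality bounds the probability of this by $\psi_n(u)^2$.
\end{proof}

\section{The Glauber dynamics}

We now turn the barrier into estimates on the time scales.

\begin{theorem}\label{thm:Phi}
There exist $c,C,\delta_0>0$ such that the following holds for
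$\delta\le\delta_0$.
\begin{enumerate}[(a)]
\item If $t\le\xi^{c\beta}$, then $\Phi(t)\ge(1-\delta^c)\chi$.
\item If $t\ge\xi^{C\beta}$, then
$e^{-C(\log t)^2/\beta^2}\le\Phi(t)\le e^{-c(\log t)^2/\beta^2}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:henley}
As $\delta\to0$ we have $\log\tau_{1/2}=\Theta(\beta\log\xi)$. At $p=1/2$, both
$\tau_{1/2}$ and $\tav$ are $e^{\Theta(\beta^2)}$ as $\beta\to\infty$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm:Phi}, since $\chi\ge1$. At $p=1/2$
we have $\log\xi=\Theta(\beta)$ by \eqref{eq:xi}, and part (a) gives
$\tav\ge\xi^{c\beta}/2$. For the upper bound on $\tav$, use $\Phi(t)=O(\xi^2)$
for $t\le\xi^{C\beta}$, which follows from \eqref{eq:tail} below. By part (b),
the remaining times contribute at most
$\int_0^\infty e^{s-cs^2/\beta^2}ds=e^{O(\beta^2)}$.
\end{proof}

\begin{theorem}\label{thm:box}
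There exist $c,C,\delta_0,n_0>0$ such that, for $\delta\le\delta_0$ and
$n\ge n_0$, with $\bP_p$-probability at least $1-1/n$,
\[
c\le\frac{\log\trel(n)}{\beta\big(\log\min(n,\xi)+\sqrt{\log n}\,\big)}\le C .
\]
The same holds for $\tmix(n)$.
\end{theorem}

\subsection{Preliminary tools: the Ising model on a percolation cluster}

In the Edwards--Sokal coupling, every wall is a closed edge of the
random-cluster configuration. That configuration lies stochastically between the
Bernoulli percolations on $G$ with parameters $\tanh\beta$ and $1-e^{-2\beta}$
\cite{GrimmettRC}. This has three consequences.
\begin{enumerate}[({I}1)]
\item Any $k$ given edges of $G$ are all walls with $\mu$-probability at most
$(2e^{-2\beta})^k$.
\item $\bP_{p_-}(0\lra x)\le\bE_p\Gamma(x,0)\le\bP_{p_+}(0\lra x)$.
\item If $B$ is the set of vertices of $G$ within distance $r$ of $x$, then
$\bE_p\,\mu_B^+(\sigma_x)\le\bP_{p_+}(0\lra\La_r^c)\le Ce^{-cr/\xi}$.
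\end{enumerate}
The last inequality uses (P3) and \eqref{eq:xi}.

Let $T(B)$ be the relaxation time of the dynamics in $B$ with reversible measure
$\mu_B^+$. The following bound is the canonical path estimate of Berger, Kenyon,
Mossel and Peres \cite{BKMP}. We recall the argument because we need it with a
boundary condition.

\begin{lemma}[Canonical paths]\label{lem:paths}
For every finite set $B$ of vertices, $T(B)\le2|B|e^{4\beta W(B)+8\beta}$.
\end{lemma}

\begin{proof}
Write $\nu=\mu_B^+$, and fix an order of $B$ realising $W(B)$. Join $\sigma$ to
$\sigma'$ by correcting the spins in this order. If this path flips the $i$-th
spin, it does so from $\zeta=(\sigma'_{<i},\sigma_{\ge i})$. Given $i$ and
$\zeta$, the configuration $\bar\zeta=(\sigma_{<i},\sigma'_{\ge i})$ determines
the pair $(\sigma,\sigma')$.

The total number of walls in $\zeta,\bar\zeta$ differs from that in
$\sigma,\sigma'$ only through the open edges joining the first $i-1$ vertices of
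$B$ to its other vertices, and by at most $2$ for each such edge. So
$\nu(\sigma)\nu(\sigma')\le e^{4\beta W(B)}\nu(\zeta)\nu(\bar\zeta)$. Sum over
$\bar\zeta$. Since paths have length at most $|B|$ and flip rates are at least
$e^{-8\beta}/2$, the canonical path inequality gives the claim.
\end{proof}

\begin{lemma}[Localisation]\label{lem:local}
Let $G=\eta$ and $b_r=\mu_{\La_r}^+(\sigma_0)$. For all $t\ge0$,
\[
\Gamma(x,t)\le b_r\quad\text{if }x\notin\La_r,\qquad
\Gamma(0,t)\le3b_r+e^{-t/T(\La_r)} .
\]
\end{lemma}

\begin{proof}
Let $\sigma(\cdot)$ be the stationary process. Given the spins of $\sigma(0)$
outside $\La_r$, its law inside $\La_r$ is dominated by $\mu_{\La_r}^+$. So we
can choose $\sigma^+(0)\ge\sigma(0)$ with law $\mu_{\La_r}^+$, independent of
the spins of $\sigma(0)$ outside $\La_r$. Let $\sigma^+(\cdot)$ evolve in
$\La_r$ with plus boundary condition, under the monotone coupling. Both
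processes are stationary and they stay ordered, so
$\mathbb E|\sigma_0^+(t)-\sigma_0(t)|=b_r$ for every $t$.

If $x\notin\La_r$, independence gives $\mathbb E[\sigma_x(0)\sigma_0^+(t)]=0$,
and the first bound follows. The second follows from
$\mathbb E[\sigma_0^+(0)\sigma_0^+(t)]\le b_r^2+e^{-t/T(\La_r)}$.
\end{proof}

Combining the first bound with (I3), we obtain for every integer $R\ge\xi$ and
every $t\ge0$
\begin{equation}\label{eq:tail}
\sum_{x\notin\La_R}\bE_p\Gamma(x,t)\le CR^2e^{-cR/\xi}.
\end{equation}

\subsection{The two test functions}

Traps govern the onset of relaxation. Fully open squares govern the final decay,
and the bottleneck we use for them is a classical one \cite{Thomas}.

\begin{lemma}[Traps]\label{lem:phi1}
Let $H\subseteq G$ be a $k$-trap contained in a translate of $\La_n$, where
$n\le e^{\beta/4}$. Let $\phi$ be the proxy function of the event that the
restriction of $\sigma$ to $H$ is in $\cA_k(H)$. Then
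\[
\cD(\phi)\le e^{-\beta(k-1)},\qquad\var_\mu(\phi)\ge3/4,\qquad
\mu(\phi\ne\sigma_x)\le e^{-\beta}\quad\text{for all }x\in H .
\]
\end{lemma}

\begin{proof}
The graph $H$ has at most $9n^2$ vertices and $12n^2$ edges. By (I1), it
contains at least $i$ walls with probability at most
$(24n^2e^{-2\beta})^i\le e^{-\beta i}$. A flip leading out of $\cA_k(H)$ ends in
a configuration with at least $k$ walls in $H$. Corollary \ref{cor:proxy} gives
$\cD(\phi)\le36n^2e^{-\beta k}\le e^{-\beta(k-1)}$.

If $H$ has no wall, then $\phi=\sigma_x$ by Proposition \ref{prop:bottleneck}.
This proves the last bound. It also gives $|\mu(\phi)|\le2e^{-\beta}$, and hence
the bound on the variance.
\end{proof}

Call a square of $m\times m$ sites \emph{full} if all its edges are open and all
the edges leaving it are closed. This has probability at least $4^{-4m^2}$.

\begin{lemma}[Full squares]\label{lem:phi2}
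Let $m$ be larger than a suitable constant. On a full square of $m\times m$
sites, let $\phi$ be the proxy function of the event $\cA$ that a path of plus
spins joins the left and right sides. Then $\cD(\phi)\le e^{-\beta m/2}$ and
$\var_\mu(\phi)\ge3/4$.
\end{lemma}

\begin{proof}
Let $\cB$ be the event that the duals of $\lceil m/3\rceil$ distinct walls form
a path. By (I1), $\mu(\cB)\le Cm^2(6e^{-2\beta})^{m/3}$.

Consider a configuration just after a flip leading out of $\cA$. A piece of the
former crossing survives, which touches a vertical side, say the left one, and
meets at least $m/3$ columns. Its plus cluster $\cK$ avoids the right side. Let
$\cK'$ be the component of the complement of $\cK$ in the square which contains
the right side. Both $\cK'$ and its complement in the square are connected. So
the edges leaving $\cK'$, which are all walls, form a dual path or circuit.

If every column meeting $\cK$ contains one of these edges, there are at least
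$m/3$ of them. Otherwise some column avoids $\cK'$, and then every row contains
one. In both cases $\cB$ occurs. Corollary \ref{cor:proxy} gives
$\cD(\phi)\le4m^2\mu(\cB)\le e^{-\beta m/2}$.

On $\cB^c$, planar duality provides a left-right and a top-bottom crossing of
the square without walls. They intersect, so they carry the same spin, and
$\phi$ equals that spin. Since $\mu(\cB)\le1/2$, spin-flip symmetry shows that
$\phi$ takes each value with probability at least $1/4$.
\end{proof}

\subsection{Decay of the magnetisation and proof of Theorem \ref{thm:Phi}}

By \eqref{eq:xi} we can fix $a\in(0,1/8]$ such that $\delta^{-a}\le\xi^{1/4}$
for small $\delta$. Since $\delta\ge e^{-2\beta}$, we also have
$\delta^{-a}\le e^{\beta/4}$.

\begin{proof}[Proof of part (a)]
Let $n=\lfloor\delta^{-a}\rfloor$, and let $k=\Theta(\log\xi)$ be given by
Proposition \ref{prop:density}. Take $t\le e^{\beta(k-3)}$.

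Suppose that $\cG_{n,k}$ occurs and that $0\lra x$ for some $x\notin\La_n$. The
path from $0$ to $x$ meets the circuit of $\cG_{n,k}$ before it leaves $\La_n$.
So the component of the origin in $\eta[\La_n]$ is a $k$-trap. Lemmas
\ref{lem:var} and \ref{lem:phi1}, with $f=\sigma_0$, give
$\Gamma(0,t)^{1/2}\ge1-3e^{-\beta}$. Therefore
\[
\Gamma(x,0)-\Gamma(x,t)\le\mathbb E|\sigma_0(0)-\sigma_0(t)|
=1-\Gamma(0,t)\le6e^{-\beta}\le6\sqrt\delta .
\]
The event $\cG_{n,k}$ is increasing, so FKG gives
$\bP_p(\cG_{n,k}^c\cap\{0\lra x\})\le n^{-c}\,\bP_p(0\lra x)$.

Put $R=\lceil\xi(\log\xi)^2\rceil$. By \eqref{eq:tail}, the sites outside
$\La_R$ contribute at most $1$ to $\chi$. Altogether,
\begin{equation}\label{eq:loss}
\chi-\Phi(t)\le|\La_n|+\big(6\sqrt\delta+n^{-c}\big)
\sum_{x\in\La_R}\bP_p(0\lra x)+1 .
\end{equation}
By (I2) and (P4) we have $\chi\ge c\,\xi^2\pi(\xi)^2$, and in particular
$\chi\ge c\,\xi$. By (P4) again, the sum in \eqref{eq:loss} is at most
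$CR^2\pi(\xi)^2\le C(\log\xi)^4\chi$. As $|\La_n|\le9\sqrt\xi$, the right side
of \eqref{eq:loss} is at most $\delta^c\chi$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of part (b)]
Write $t=e^{\beta w}$ and assume that $w\ge C_*\log\xi$, where $C_*$ is a large
constant.

For the upper bound let $R=\lceil\xi w^2\rceil$, so that $\log R\le2w/C_*$ for
small $\delta$. If $C_*$ is large enough, Theorem \ref{thm:barrier}(b) shows that
$W(\La_R)\le w/10$ outside an event of probability $e^{-cw^2}$. In that case
Lemma \ref{lem:paths} gives $T(\La_R)\le\sqrt t$. Since $\sqrt t\ge w^2$, Lemma
\ref{lem:local} and (I3) yield $\bE_p\Gamma(0,2t)\le Ce^{-cw^2}$.

For every $x$ we have $\Gamma(x,t)\le\|P_t\sigma_0\|=\Gamma(0,2t)^{1/2}$. Use
this for $x\in\La_R$, together with Jensen's inequality, and use \eqref{eq:tail}
for the other sites. We get $\Phi(t)\le CR^2e^{-cw^2}$. The prefactor is at most
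$Ce^w$, and is absorbed by decreasing $c$.

For the lower bound let $m=\lceil4w\rceil$. On a full square of $m\times m$
sites, let $M$ be the sum of the spins and let $\phi$ be as in Lemma
\ref{lem:phi2}. Both $\phi$ and $M-\phi$ are increasing functions of the spins,
and $\mu(M)=0$. So FKG gives $\langle M,\phi\rangle\ge\var_\mu(\phi)\ge3/4$. By
Lemma \ref{lem:var},
\[
\langle M,P_tM\rangle^{1/2}\ge\tfrac34-m^2e^{-\beta m/8}\ge\tfrac12 .
\]
In the definition of $\Phi(t)$, keep only the environments in which the cluster
of the origin is a full square of side $m$. Summing over the $m^2$ positions of
the origin in that square gives
$\Phi(t)\ge4^{-4m^2}\langle M,P_tM\rangle\ge e^{-Cw^2}$.
\end{proof}

\subsection{Finite boxes and proof of Theorem \ref{thm:box}}

Here $G=\eta[\La_n]$. Since $\tmix(n)\ge\trel(n)\log2$, it is enough to bound
$\trel(n)$ from below and $\tmix(n)$ from above.

For the lower bound let $n'=\lfloor\min(\sqrt n,\delta^{-a})\rfloor$. The box
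$\La_n$ contains at least $\sqrt n$ disjoint translates of $\La_{n'}$. By
Proposition \ref{prop:density}, each of them contains an open $k$-trap with
probability at least $1/2$, where $k=\Theta(\log\min(n,\xi))$. Next, let $m$ be
the largest integer with $4^{4m^2}\le\sqrt n$. The box contains at least $n$
squares of side $m$ at mutual distance at least $2$, and they are full
independently. Outside an event of probability $2^{-\sqrt n}+e^{-\sqrt n}$, we
therefore find both a $k$-trap and a full square. Lemmas \ref{lem:phi1} and
\ref{lem:phi2} then give
\[
\trel(n)\ge\tfrac34\max\big(e^{\beta(k-1)},e^{\beta m/2}\big),
\]
which is the required lower bound because $m=\Theta(\sqrt{\log n})$.

For the upper bound, suppose first that $n\le\xi$. By Theorem
\ref{thm:barrier}(b), $W(\La_n)=O(\log n)$ with probability at least $1-n^{-2}$.
Lemma \ref{lem:paths} with $B=\La_n$ then gives $\trel(n)\le n^{O(\beta)}$. The
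standard inequality $\tmix(n)\le\trel(n)\log(4/\min_\sigma\mu(\sigma))$ loses
only a factor $O(\beta n^2)$.

Suppose now that $n>\xi$. Let $R=\lceil\xi(\log n)^2\rceil$ and
$B_x=\La_n\cap(x+\La_R)$. Apply Theorem \ref{thm:barrier}(b) with a union bound
over $x$, and (I3) with Markov's inequality. With probability at least
$1-2n^{-2}$,
\[
\max_{x\in\La_n}W(B_x)\le C\big(\log R+\sqrt{\log n}\,\big)
\qquad\text{and}\qquad
\sum_{x\in\La_n}\mu^+_{B_x}(\sigma_x)\le\tfrac18 .
\]
Assume this, and put $t=|\La_R|\max_xT(B_x)$. By Lemma \ref{lem:paths},
$\log t\le C\beta(\log\xi+\sqrt{\log n})$.

The process started from all plus is dominated by the process in $B_x$ with plus
initial state and plus boundary condition. The all-plus state is the most likely
one under $\mu_{B_x}^+$, so it has probability at least $2^{-|\La_R|}$. Hence
\[
\mathbb E_+[\sigma_x(t)]\le\mu_{B_x}^+(\sigma_x)+2^{|\La_R|/2}e^{-t/T(B_x)}
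\le\mu_{B_x}^+(\sigma_x)+n^{-3}.
\]
By spin-flip symmetry, the left side is the probability that the monotonically
coupled copies started from all plus and from all minus differ at $x$ at time
$t$. Summing over $x$, all the copies coincide at time $t$ with probability at
least $3/4$. So $\tmix(n)\le t$, and the proof is complete.\qed

\end{document}
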